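\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{subsection}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\N}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bO}{\overline{\mathcal O}}
\newcommand{\cV}{\mathcal V}
\newcommand{\HH}{\mathsf H}
\newcommand{\EE}{\mathsf E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Eu}{Eu}

\begin{document}

\title[Nilpotent orbits and quantum group cohomology]{The nilpotent orbits realized by the cohomology of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
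\subjclass[2020]{Primary 20G42, 20G10; Secondary 17B08, 17B56}

\begin{abstract}
Let $\zeta$ be a root of unity of odd order $\ell>h$. We determine all nilpotent orbits $\cO$ for which $\C[\cO]$ is the cohomology ring of the small quantum group with coefficients in a finite-dimensional $U_\zeta(\g)$-algebra. They are the Richardson orbits with a birational moment map, which were realized by Lin and Nakano, and eight non-Richardson orbits of exceptional type, which occur when $3$ or $5$ divides $\ell$. In the classical types we prove that the sufficient conditions of Lin and Nakano for realizing $\C[\bO]$ are also necessary. We also give an orbit closure in type $G_2$ that no algebra of any dimension realizes, either for the quantum group or for the Frobenius kernel in large characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a simply connected simple algebraic group over $\C$, with Lie algebra $\g$, root system $\Phi$, simple roots $\Delta$, Coxeter number $h$ and nilpotent cone $\N$. Throughout, $\zeta$ is a root of unity of odd order $\ell>h$, with $3\nmid\ell$ in type $G_2$. Let $U=U_\zeta(\g)$ be Lusztig's quantum group and $u=u_\zeta(\g)$ the small quantum group. By a theorem of Ginzburg and Kumar \cite{GK}, $\operatorname{H}^\bullet(u,\C)\cong\C[\N]$, with the linear functions in degree $2$. All rings of functions on orbits and their closures will be graded in this way.

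A \emph{$U$-algebra} is an associative unital algebra in the category of integrable $U$-modules of type $1$. If $A$ is a $U$-algebra, then $\operatorname{H}^\bullet(u,A)$ is a graded $G$-algebra. Friedlander and Parshall \cite[(3.2)]{FP} asked, for Frobenius kernels, whether coordinate rings of orbit closures arise in this manner. Lin and Nakano posed the quantum version for Richardson orbits \cite[Question 1.2.1]{LN}.

For $J\subseteq\Delta$ let $\Gamma_J\colon G\times_{P_J}\mathfrak u_J\to\bO_J$ be the moment map onto the closure of the Richardson orbit $\cO_J$. Put $\epsilon_J=(\ell-1)\sum_{\alpha\in J}\omega_\alpha$. Lin and Nakano \cite[Theorem 4.3.1]{LN} obtained an isomorphism of graded $G$-algebras
\begin{equation}\label{LN}
\operatorname{H}^\bullet\bigl(u,\End_\C H^0(\epsilon_J)\bigr)\cong\C[G\times_{P_J}\mathfrak u_J].
\end{equation}
The right side is $\C[\cO_J]$ when $\Gamma_J$ is birational. (This hypothesis is needed for the identification with $\C[\cO_J]$ in part (b) of their theorem.) It is $\C[\bO_J]$ when, in addition, $\bO_J$ is normal. The subregular orbit was treated earlier by Ostrik \cite{Os2}. Bezrukavnikov's work \cite{Be1} realizes every $\C[\cO]$ as a \emph{module} over $\C[\N]$, using tilting modules as coefficients. So the issue is the multiplication on the coefficients.

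\subsection{}
Call a graded $G$-algebra \emph{realizable} if it is isomorphic to $\operatorname{H}^\bullet(u,A)$ for a finite-dimensional $U$-algebra $A$. Our main result decides the realizability of $\C[\cO]$ for every orbit and every $\ell$ as above.

\begin{theorem}\label{main}
Let $\cO\subseteq\N$ be an orbit.
\begin{itemize}
\item[(a)] The ring $\C[\cO]$ is realizable if and only if either $\cO=\cO_J$ for some $J$ with $\Gamma_J$ birational, or $(\Phi,\ell,\cO)$ occurs in the following table.
\[
\begin{array}{c|c|l}
\Phi&\ell&\cO\\ \hline
F_4&3\mid\ell&\widetilde A_2+A_1\\
E_7&3\mid\ell&2A_2+A_1,\quad A_5+A_1\\
E_8&3\mid\ell&2A_2+A_1,\quad 2A_2+2A_1,\quad E_6(a_3)+A_1,\quad E_6+A_1\\
E_8&5\mid\ell&A_4+A_3
\end{array}
\]
In each case one can take $A=\End_\C H^0(\lambda)$ for an explicit weight $\lambda$.
\item[(b)] If $\C[\bO]$ is realizable, then so is $\C[\cO]$.
\item[(c)] Let $\Phi$ be classical or of type $G_2$. Then $\C[\bO]$ is realizable if and only if $\bO$ is normal and $\cO=\cO_J$ for some $J$ with $\Gamma_J$ birational.
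\end{itemize}
\end{theorem}

None of the eight orbits in the table is Richardson, and five are rigid. For example, in type $E_8$ with $5\mid\ell$, the module $V=H^0((\frac\ell5-1)\rho)$ satisfies $\Ext^\bullet_u(V,V)\cong\C[\cO_{A_4+A_3}]$.

In the other direction, the Richardson orbit $[2,2,1,1]$ in $\mathfrak{sp}_6$ has normal closure, but its only moment map, from $T^*\mathbb P^5$, has degree $2$. Hence \cite[Question 1.2.1]{LN} has no finite-dimensional solution for this orbit. For general orbits the answer is negative even without a finiteness assumption.

\begin{theorem}\label{G2}
Let $\cO$ be the $8$-dimensional orbit in type $G_2$. No $U$-algebra $A$, of any dimension, has $\operatorname{H}^\bullet(u,A)\cong\C[\bO]$ as graded $G$-algebras. The same holds for the first Frobenius kernel in all sufficiently large characteristics.
\end{theorem}

Two questions are left open. In types $F_4$ and $E_n$ we do not decide whether $\C[\bO]$ is realizable when $\cO$ is as in Theorem~\ref{main}(a) and $\bO$ is not normal. We also do not decide \cite[Question 1.2.1]{LN} for infinite-dimensional algebras.

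\subsection{}
Section 2 fixes notation and states the results that we quote. In Section 3 we prove a duality theorem, modelled on those of Benson--Carlson and Greenlees for finite groups \cite{BC,Gre}. It implies that a realizing algebra has at most one invariant functional up to scalars. In Section 4 we study a trace on tilting complexes. It is a modified trace in the sense of \cite{GKP}, constructed by deformation as in Heidersdorf--Wenzl \cite{HW}. Section 5 combines these tools to show that a realizable orbit is the orbit attached to a linkage class, and deduces the necessary conditions. The new realizations are in Section 6, and Theorem~\ref{G2} is proved in Section 7. Section 8 is an appendix, independent of the rest, on the structure of finite-dimensional $U$-algebras.

\section{Quantum Groups and Nilpotent Orbits}

\subsection{}\label{notation}
Let $\mathbb T\subset G$ be a maximal torus, $X$ its weight lattice and $W$ the Weyl group. Short roots have $(\alpha,\alpha)=2$, and fundamental weights are numbered as in Bourbaki. Put $\delta=\sum_w\sgn(w)e^{w\rho}$, and let $f\mapsto\bar f$ send $e^\nu$ to $e^{-\nu}$. For $\lambda\in\frac1\ell X$ put
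\[
s_\lambda=\delta^{-1}\sum_{w\in W}\sgn(w)e^{\ell w\lambda}.
\]
If $\lambda$ is dominant and regular, then $s_\lambda=\ch H^0(\ell\lambda-\rho)$. We use freely Kempf's vanishing theorem and the strong linkage principle \cite{APW,An2}. Modules over $U$ are finite-dimensional unless stated otherwise.

Write $\HH(M)=\operatorname{H}^\bullet(u,M)$ and $R=\HH(\C)=\C[\N]$. For finite-dimensional $M$ the $R$-module $\HH(M)$ is finitely generated \cite{GK,BNPP}. For a $G$-module $Y$ one has $\Hom_G(Y,\HH(M))=\Ext_U^\bullet(Y^{[1]},M)$.

The support variety $\cV(M)\subseteq\N$ is the support of $\Ext_u^\bullet(M,M)$. It is the union of the supports of the modules $\HH(M\otimes N)$, and $\cV(M^*)=\cV(M)$. If $M$ is a module over a $U$-algebra $A$, compatibly with $U$, then each $\HH(M\otimes N)$ is an $\HH(A)$-module. Hence $\cV(M)$ lies in the support of $\HH(A)$.

Suppose $A$ realizes $S=\C[\cO]$ or $S=\C[\bO]$, with $\cO\ne0$. The adjoint representation occurs exactly once in $S_2$ \cite{BK}. So the unit map $R\to\HH(A)\cong S$ is, in degree $2$, a scalar multiple of restriction. The scalar is nonzero by finite generation. After a dilation we may, and always will, assume that $\HH(A)\cong S$ is $R$-linear.

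\subsection{Slices and Grothendieck groups}
The ring $\C[\cO]$ is the normalization of $\C[\bO]$. It is Gorenstein, and its canonical module is generated by the invariant volume form, which has degree $\dim\cO$ \cite{Hi}.

Let $(e,h_e,f)$ be an $\mathfrak{sl}_2$-triple with $e\in\cO$. Let $C_e$ be its centralizer in $G$ and $\Sigma=e+\g_f$ the Slodowy slice. The map $G\times\Sigma\to\g$ is smooth, so $F\mapsto F_\Sigma=F\otimes_{\C[\g]}\C[\Sigma]$ is exact on equivariant modules. If $F$ is graded, then $F_\Sigma$ carries the \emph{Kazhdan grading}, by degree plus $h_e$-weight. The ring $\C[\Sigma]$ is positively graded. We obtain a cohomological functor on the bounded derived category of $U$-modules,
\[
\Psi_\cO^j(M)=\bigl(\HH(M)_\Sigma\bigr)^{C_e}_j .
\]

A finitely generated equivariant $R$-module $F$ has finite $G$-multiplicities. Let $[F]$ be its class as a formal sum of irreducible $G$-modules. We use the following fact \cite{AV}.

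\smallskip\noindent
(K) For each orbit and each irreducible equivariant vector bundle on it, choose a coherent equivariant extension to the closure. These form a basis of $K^G(\N)$, and $F\mapsto[F]$ is injective on $K^G(\N)$.
\smallskip

Thus it makes sense to say that a class is supported on a closed set $Z$. Such a class has a well-defined integer multiplicity (generic length) along each orbit that is open in $Z$.

\subsection{Tilting modules}
We need two theorems on tilting modules. The first is \cite[Theorem 1 and \S3.2]{Be1}. The second combines \cite{Os1} with \cite{Be1,Be2}; see also \cite{BKN}.

\smallskip\noindent
(T1) The indecomposable tilting modules $T$ in the principal block with $\HH(T)\neq0$ are in bijection with the pairs $(\cO,\mathcal L)$, where $\mathcal L$ is an irreducible $G/Z(G)$-equivariant vector bundle on $\cO$. The module $\HH(T)$ is the total cohomology of the simple perverse coherent sheaf $IC(\cO,\mathcal L)$. In particular it has support $\bO$ and restricts to $\mathcal L$ on $\cO$.

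\smallskip\noindent
(T2) For such a module, $\cV(T)=\bO$. Every tilting module $T'$ with $\cV(T')\subseteq\bO$ is a summand of $T\otimes N$ for some tilting module $N$.
\smallskip

If $T$ lies in another block, then $\HH(T)^{Z(G)}=0$ by linkage. Let $T_\cO$ correspond to the trivial bundle on $\cO$. Since $\C[\cO]$ is Cohen--Macaulay, a shift of it satisfies the conditions defining $IC$, so $\HH(T_\cO)\cong\C[\cO]$. As $\Ext_U^{>0}(\C,T_\cO)=0$, the function $1$ has degree $0$. It gives a map $\eta\colon\C\to T_\cO$ that spans $\Hom_U(\C,T_\cO)$.

\subsection{The orbit of a linkage class}\label{HC}
For $\gamma\in\frac1\ell X$ let $\Phi_\gamma=\{\alpha\in\Phi:(\gamma,\alpha^\vee)\in\Z\}$. Its Weyl group $W_\gamma$ is the stabilizer of $\gamma+\Z\Phi$. Put $\Phi_\gamma^+=\Phi_\gamma\cap\Phi^+$ and
\begin{gather*}
\varpi(x)=\prod_{\alpha\in\Phi_\gamma^+}(x,\alpha^\vee),\qquad
\Lambda_\gamma=\{\lambda\in\gamma+X:(\lambda,\alpha^\vee)>0\text{ for all }\alpha\in\Phi_\gamma^+\},\\
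\Omega_\gamma=\{w\in W:w\gamma-\gamma\in X,\ w\Phi_\gamma^+=\Phi_\gamma^+\}.
\end{gather*}
The stabilizer of $\gamma+X$ is $W_\gamma\rtimes\Omega_\gamma$. The map $w\mapsto w\gamma-\gamma$ embeds $\Omega_\gamma$ in the $\ell$-torsion of $X/\Z\Phi$. So $\Omega_\gamma$ has odd order and $\sgn$ is trivial on it. Also $\Omega_\gamma$ fixes $\varpi$.

Let $\mathsf I(\nu)=\sum_Y(\dim Y_\nu)[Y]$, the sum being over the irreducible $G$-modules. For $\lambda,\mu\in\gamma+X$ define
\[
\EE(\lambda,\mu)=\sum_{w\in W_\gamma}\sgn(w)\,\mathsf I(w\mu-\lambda).
\]
For $\lambda,\mu\in\Lambda_\gamma$ this is the $G$-character of the simple Harish-Chandra bimodule with infinitesimal characters $\mu,\lambda$ and maximal annihilators. The following facts about these bimodules are standard \cite{Ja,Jo}. The formula for the multiplicity is the homogeneity of the multiplicity polynomial of a coherent family \cite{Vo}.

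\smallskip\noindent
(P1) Let $\cO_\gamma$ be the orbit whose Springer representation is generated by $\varpi$. It has dimension $|\Phi|-|\Phi_\gamma|$. There is $\kappa>0$ such that, for all $\lambda,\mu\in\Lambda_\gamma$, the class $\EE(\lambda,\mu)$ is supported on $\bO_\gamma$ and has multiplicity $\kappa\,\varpi(\lambda)\varpi(\mu)$ along $\cO_\gamma$.

\smallskip\noindent
(P2) If $\gamma$ is regular, then $\EE(\gamma,\gamma)=[\mathcal U(\g)/\mathfrak m(\gamma)]$. Here $\mathfrak m(\gamma)$ is the maximal ideal of the enveloping algebra with infinitesimal character $\gamma$.
\smallskip

Suppose that $\Phi_\gamma=\Phi_J$. Let $F_\lambda$ be the finite-dimensional simple $\mathfrak l_J$-module with infinitesimal character $\lambda\in\Lambda_\gamma$, and let $Y=F_\mu\otimes F_\lambda^*$. Brauer's tensor product formula gives
\begin{equation}\label{levi}
\EE(\lambda,\mu)=[\ind_{L_J}^GY]=\sum_i(-1)^i\bigl[R^i\ind_{P_J}^G(S^\bullet(\mathfrak u_J^*)\otimes Y)\bigr].
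\end{equation}
Hence $\cO_\gamma=\cO_J$, and the multiplicity in (P1) equals $\deg\Gamma_J\cdot\dim Y$.

Write $\zeta=\exp(2\pi i m/\ell)$, and define $t_\gamma\in\mathbb T$ by $\nu(t_\gamma)=\exp(4\pi i m(\gamma,\nu))$. By the assumptions on $\ell$, the centralizer of $t_\gamma$ has root system $\Phi_\gamma$. Since $G$ is simply connected, the stabilizer of $t_\gamma$ in $W$ is $W_\gamma$.

The element $t_\gamma^\ell$ is central. So, up to conjugacy, $\Phi_\gamma$ arises from the extended Dynkin diagram by deleting nodes whose marks have greatest common divisor dividing $\ell$. If this divisor is $1$, then $\Phi_\gamma$ is a Levi subsystem. Otherwise it is $3$ or $5$. The possibilities are listed below, with the orbits $\cO_\gamma$ from \cite{So1}. The divisor is $5$ for $2A_4$ and $3$ in the other cases.
\begin{equation}\label{pseudo}
\begin{array}{c|c|c||c|c|c}
\Phi&\Phi_\gamma&\cO_\gamma&\Phi&\Phi_\gamma&\cO_\gamma\\ \hline
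F_4&A_2+\widetilde A_2&\widetilde A_2+A_1&E_8&A_8&2A_2+2A_1\\
E_6&3A_2&2A_2+A_1&E_8&2A_4&A_4+A_3\\
E_7&A_5+A_2&2A_2+A_1&E_8&A_5+A_2&E_6(a_3)+A_1\\
E_7&3A_2&A_5+A_1&E_8&3A_2+A_1&E_8(b_6)\\
E_8&E_6+A_2&2A_2+A_1&E_8&3A_2&E_6+A_1
\end{array}
\end{equation}

\section{Cohomological Calculations}

\subsection{}
We begin by expressing maps into the trivial module in terms of cohomology.

\begin{proposition}\label{duality}
Let $M$ be a $u$-module, of any dimension, with $\HH(M)$ finitely generated over $R$. There is a spectral sequence of graded $R$-modules
\[
E_2^{s,j}=\Ext_R^s(\HH(M),R)_j\Rightarrow\Ext_u^{s+j}(M,\C).
\]
It is $G$-equivariant if $M$ is a finite-dimensional $U$-module.
\end{proposition}

\begin{proof}
We allow $M$ to be a bounded complex, and write $\Hom^\bullet$ for graded morphisms in the derived category of $u$. Let $d=\dim\N$.

First suppose that $F=\HH(M)$ is maximal Cohen--Macaulay or zero. Choose a system of parameters $x_1,\dots,x_d\in R_2$, and put $K_0=\C$ and $K_i=K_{i-1}\otimes\operatorname{cone}(x_i)$. Then $\HH(K_i)=R/(x_1,\dots,x_i)$. We show by descending induction that the natural maps
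\[
\theta_i\colon\Hom^\bullet(M,K_i)\to\Hom_R(F,\HH(K_i))
\]
are bijective.

Every $x_i$ acts nilpotently on $K_d$, so $K_d$ is perfect. Since $u$ is a symmetric algebra, composition followed by a trace is a perfect pairing between $\Hom^\bullet(M,K_d)$ and $\Hom^\bullet(K_d,M)$. The $x_i$ form an $F$-regular sequence. So composition with the connecting map $K_d\to\C[-d]$ identifies $\Hom^\bullet(K_d,M)$ with $F/(x_1,\dots,x_d)F$. In particular every map from $K_d$ to a shift of $M$ factors through a shift of $\C$. An element of $\ker\theta_d$ therefore pairs to zero with all such maps, and is zero. As $\HH(K_d)$ is Artinian Gorenstein, both sides of $\theta_d$ have dimension $\dim F/(x_1,\dots,x_d)F$. Thus $\theta_d$ is bijective.

Suppose $\theta_i$ is bijective. Write $\theta_{i-1}\colon E\to E'$ and $x=x_i$. Both $E$ and $E'$ are bounded below, and $x$ is regular on $E'$. The ring $R$ is Gorenstein and $\HH(K_{i-1})$ has finite projective dimension, so $\Ext_R^1(F,\HH(K_{i-1}))=0$. Hence the target of $\theta_i$ is $E'/xE'$, and we get an exact sequence
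\[
0\to E/xE\to E'/xE'\to\ker(x|_E)\to0 .
\]
It follows that $\ker\theta_{i-1}=x\ker\theta_{i-1}$, which forces $\ker\theta_{i-1}=0$. Then $x$ is regular on $E$, so $E/xE\cong E'/xE'$. By Nakayama's lemma $\theta_{i-1}$ is onto.

In general, put $M_0=M$ and choose triangles $M_{s+1}\to P_s\to M_s\to$ for $0\le s<d$. Here $P_s$ is a finite sum of shifts of $\C$, and $\HH(P_s)\to\HH(M_s)$ is onto. In the equivariant case take $P_s$ to be a sum of shifts of modules $Y^{[1]}$, and work over $U$. The $d$th syzygy $\HH(M_d)$ is maximal Cohen--Macaulay or zero. So $\HH(P_0),\dots,\HH(P_{d-1}),\HH(M_d)$ form a $\Hom_R(-,R)$-acyclic resolution of $\HH(M)$. Apply $\Hom^\bullet(-,\C)$ to this finite tower and use $\theta_0$.
\end{proof}

\subsection{}
Let $S$ be $\C[\cO]$ or $\C[\bO]$. Put $Q=\C[\cO]/S$ and $c=\operatorname{codim}_\N\cO$. The support of $Q$ has codimension at least $c+2$, and $\C[\cO]$ is Gorenstein. Therefore
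\begin{equation}\label{ext}
\Ext_R^s(S,R)\cong
\begin{cases}
0&s<c,\\
\C[\cO],\text{ with $1$ in degree $-c$}&s=c,\\
\Ext_R^{s+1}(Q,R)&s>c.
\end{cases}
\end{equation}

\begin{lemma}\label{weights}
If $s+j>0$, then $\Ext^s_R(Q,R)^G_j=0$.
\end{lemma}

\begin{proof}
These groups are the equivariant hypercohomology of $R\mathcal Hom(Q,R)$ on $\N$. It suffices to prove the same vanishing for hypercohomology with supports in each orbit $\cO'$. Let $e\in\cO'$, let $c'$ be the codimension of $\cO'$, and let $\mathfrak a$ be the ideal of its closure.

Away from the boundary of $\cO'$, the local cohomology complex is the direct limit of the complexes $R\mathcal Hom(Q/\mathfrak a^mQ,R)$. So it suffices to treat $R\mathcal Hom(\mathcal F,R)$, where $\mathcal F=\mathfrak a^mQ/\mathfrak a^{m+1}Q$ is viewed as a homogeneous vector bundle on $\cO'$. By duality this complex is the bundle $\mathcal F'=\mathcal F^\vee\otimes\omega_{\cO'}\otimes\omega_\N^{-1}$, placed in cohomological degree $c'$. The line bundle $\omega_{\cO'}\otimes\omega_\N^{-1}$ has an invariant generator of degree $-c'$.

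Let $\Sigma$ be the slice at $e$. The ring $\C[\cO]_\Sigma$ is reduced, by transversality, and finite over $\C[\Sigma]$. Elements of negative Kazhdan degree would be nilpotent, so there are none. The fibre $\mathcal F_e$ is a subquotient of this ring. Hence $\mathcal F'_e$ lies in Kazhdan degrees at most $-c'$.

The $p$th equivariant cohomology of $\mathcal F'$ is $\operatorname{H}^p(G_e,\mathcal F'_e)$, with its Kazhdan grading. It is a subquotient of $\Lambda^p\mathfrak v^*\otimes\mathcal F'_e$, where $\mathfrak v$ is the Lie algebra of the unipotent radical of $G_e$. All $h_e$-weights of $\mathfrak v$ are positive. This group therefore contributes only to $s=c'+p$ and $j\le-c'-p$.
\end{proof}

\begin{proposition}\label{haar}
Let $M$ be a $U$-module with $\HH(M)\cong S$ as graded equivariant $R$-modules. Then $\dim\Hom_U(M,\C)\le1$, and $\Hom_U(M,\C)\to\Psi^0_\cO(M^*)$ is injective.
\end{proposition}

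\begin{proof}
By \eqref{ext} and Lemma~\ref{weights}, $(E_2^{s,-s})^G=0$ for $s\ne c$ in Proposition~\ref{duality}. So the $R$-linear edge map $\HH(M^*)\to\Ext^c_R(S,R)\cong\C[\cO]$ embeds $\Hom_U(M,\C)$ in the constant functions. A nonzero constant stays nonzero on the slice.
\end{proof}

\subsection{}
The class $[\HH^{\mathrm{even}}(M)]-[\HH^{\mathrm{odd}}(M)]$ is additive in $M$. We denote it by $\Eu(\ch M)$.

\begin{proposition}\label{euler}
Let $\lambda\in\Lambda_\gamma$ and $\mu\in\frac1\ell X$. If $\mu\in\Lambda_\gamma$, then
\[
\Eu(\bar s_\lambda s_\mu)=\sum_{\omega\in\Omega_\gamma}\EE(\lambda,\omega\mu).
\]
If $\mu\notin W\Lambda_\gamma$, then $\Eu(\bar s_\lambda s_\mu)=0$.
\end{proposition}

\begin{proof}
If $w\cdot0+\ell\nu$ is dominant, then $\HH(H^0(w\cdot0+\ell\nu))$ is $\ind_B^G(S^\bullet(\mathfrak u^*)\otimes\nu)$, shifted by the length of $w$ (see \cite[Corollary 5.2.1]{LN}). Its Euler class is $\sgn(w)\mathsf I(\nu)$. All other induced modules have zero cohomology, by linkage.

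Define a linear map $\Pi$ on $\Z[X]$ by $\Pi(e^{\ell\nu})=\mathsf I(\nu)$, and $\Pi(e^\sigma)=0$ for $\sigma\notin\ell X$. It is $W$-invariant. Since $\ell>h$, the coset $\rho+\ell X$ has trivial stabilizer in $W$. So the preceding paragraph says that, for $f\in\Z[X]^W$,
\[
\Eu(f)=\Pi(e^{-\rho}\delta f)=|W|^{-1}\Pi(\bar\delta\delta f).
\]
For $f=\bar s_\lambda s_\mu$ this is the sum of $\sgn(w)\mathsf I(w\mu-\lambda)$ over those $w$ with $w\mu-\lambda\in X$. Both claims follow, since $s_\mu=0$ for singular $\mu$.
\end{proof}

\section{Tilting Complexes and Traces}

\subsection{}
The bounded derived category of $U$-modules is monoidally equivalent to the homotopy category of bounded complexes of tilting modules. Each object is represented by a \emph{minimal} complex, in which no component of the differential between indecomposable summands is an isomorphism. Let $\mathcal I_\cO$ be the category of tilting modules $T$ with $\cV(T)\subseteq\bO$.

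\begin{lemma}\label{psi}
Let $T$ be a tilting module such that $\cV(T)$ contains no orbit strictly above $\cO$ in the closure order. Then $\Psi^j_\cO(T)=0$ for $j\ne0$, the dimension of $\Psi^0_\cO(T)$ is the multiplicity of $T_\cO$ in $T$, and $\Hom_U(\C,T)\to\Psi_\cO^0(T)$ is onto.
\end{lemma}

\begin{proof}
We may take $T$ indecomposable. Since $Z(G)\subseteq C_e$, we may also take it in the principal block. By (T1), $\HH(T)_\Sigma=0$ unless $T$ corresponds to a pair $(\cO,\mathcal L)$. In that case $\HH(T)_\Sigma$ is the simple $C_e$-module $\mathcal L_e$. It has invariants only for $T=T_\cO$, and these are spanned by $\eta$.
\end{proof}

For a bounded complex $C$ of such modules, it follows that $\Psi^j_\cO(C)$ is the $j$th cohomology of the complex $\Psi^0_\cO(C^\bullet)$. The next lemma is closely related to the results on tensor ideals in \cite{BKN,Gru,Cou}. We include a direct proof.

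\begin{lemma}\label{terms}
If $\cV(M)\subseteq\bO$, then the minimal complex $C$ of $M$ has its terms in $\mathcal I_\cO$.
\end{lemma}

\begin{proof}
Otherwise some maximal orbit $\cO'$ of $\bigcup_i\cV(C^i)$ is not contained in $\bO$. Write $\Psi=\Psi_{\cO'}$, and let $\Sigma$ be the slice to $\cO'$. Take the largest $i$ with $\cO'\subseteq\cV(C^i)$, and an indecomposable summand $T$ of $C^i$ with $\cO'\subseteq\cV(T)$.

The complex $\Psi^0(C^\bullet\otimes T^*)$ is exact, because $\Psi^\bullet(M\otimes T^*)=0$. It vanishes above degree $i$. So Lemma~\ref{psi} gives a map $T\to C^{i-1}$ whose composite $r$ with $C^{i-1}\to T$ has the same image as $1_T$ in the ring $\Ext^\bullet_u(T,T)_\Sigma$. This ring is nonzero, while $r$ is nilpotent by minimality. This is a contradiction.
\end{proof}

\subsection{}
By Proposition~\ref{duality} and \eqref{ext}, $\HH(T_\cO^*)\cong\C[\cO]$. Lemma~\ref{psi} then gives $T_\cO^*\cong T_\cO$. Let $\eta^*\colon T_\cO\to\C$ be dual to $\eta$. The following is the usual argument for Duflo objects (cf. \cite[Appendix]{CEO}).

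\begin{lemma}\label{duflo}
Let $T\in\mathcal I_\cO$. Every map $\C\to T$ factors through $\eta$, and every map $T\to\C$ factors through $\eta^*$.
\end{lemma}

\begin{proof}
Decompose $T_\cO\otimes T_\cO^*$ into indecomposables $Y_j$, and let $\eta_j\colon\C\to Y_j$ be the components of the coevaluation. The map $\operatorname{coev}\otimes1_{T_\cO}$ is split injective and $\End_U(T_\cO)$ is local. So some $\eta_j\otimes1_{T_\cO}$ is split injective. The annihilator of $\eta_j$ in $R$ then kills $\HH(T_\cO)$, and hence $\eta_j$ is nonzero in $\Psi^0_\cO(Y_j)$. By Lemma~\ref{psi}, $Y_j\cong T_\cO$ and $\eta_j$ is a multiple of $\eta$.

By (T2), $\eta\otimes1_T$ now has a left inverse $r$ for every $T\in\mathcal I_\cO$. A map $\psi\colon\C\to T$ equals $r\circ(1\otimes\psi)\circ\eta$. The second statement is dual.
\end{proof}

Let $\mathbb A=\C[[\varepsilon]]$, and put $q^x=\exp(x(2\pi im/\ell+\varepsilon))$ for $x\in\mathbb Q$. Each tilting module $T$ lifts, uniquely up to isomorphism, to a tilting module $\widetilde T$ for the quantum group over $\mathbb A$ with parameter $q$. The lifts form a ribbon category. Their Hom spaces are free over $\mathbb A$ and commute with base change \cite{An1,HW}.

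Lifts of $\eta$ and $\eta^*$ have nonzero composite $\mathbb A\to\widetilde T_\cO\to\mathbb A$, by semisimplicity over the fraction field. Let $n$ be its $\varepsilon$-adic valuation. By Lemma~\ref{duflo} and Nakayama's lemma, every composite $\mathbb A\to\widetilde T\to\mathbb A$ with $T\in\mathcal I_\cO$ lies in $\varepsilon^n\mathbb A$. For $\phi\colon T\to\C$ and $\psi\colon\C\to T$, choose lifts and put
\[
\langle\phi,\psi\rangle=\varepsilon^{-n}\widetilde\phi\,\widetilde\psi\bmod\varepsilon .
\]
This does not depend on the lifts, and $\langle\phi g,\psi\rangle=\langle\phi,g\psi\rangle$ for every map $g$ in $\mathcal I_\cO$.

For a bounded complex $Y$ over $\mathcal I_\cO$, pair chain maps $Y\to\C$ and $\C\to Y$ through their components in degree $0$. By the last identity this pairing is homotopy invariant and natural in $Y$. By Lemma~\ref{terms} it is defined for every module $M$ with $\cV(M)\subseteq\bO$.

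\begin{lemma}\label{pairing}
Suppose $\cV(M)\subseteq\bO$ and $\dim\Psi^0_\cO(M)=1$. If $\psi\colon\C\to M$ and $\phi\colon M\to\C$ are nonzero in $\Psi^0_\cO(M)$ and $\Psi^0_\cO(M^*)$ respectively, then $\langle\phi,\psi\rangle\ne0$.
\end{lemma}

\begin{proof}
The pairing vanishes on each indecomposable $T\in\mathcal I_\cO$ other than $T_\cO$. Indeed, by Lemma~\ref{duflo} its values have the form $\langle\eta^*,g\eta\rangle$, where $g\in\End_U(T_\cO)$ factors through $T$. Such a $g$ is nilpotent, so it kills the line $\C\eta$.

Let $C$ be the minimal complex of $M$. By Lemma~\ref{psi} and minimality, $\Psi^0_\cO(C^\bullet)$ has zero differential. So $T_\cO$ occurs exactly once in $C^0$. By hypothesis $\phi$ and $\psi$ have nonzero components on this summand, and $\langle\eta^*,\eta\rangle\ne0$.
\end{proof}

\subsection{}
Let $V$ be a $U$-module with $\End_U(V)=\C$. By linkage there is $\gamma\in\frac1\ell X$ such that
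\begin{equation}\label{chV}
\ch V=\sum_\lambda a_\lambda s_\lambda,\qquad\lambda\in\Lambda_\gamma\cap(\gamma+\Z\Phi),\quad a_\lambda\in\Z.
\end{equation}
Let $\operatorname{tr}\colon V\otimes V^*\to\C$ be the quantum trace. The next result converts information about the pairing into information about the character.

\begin{proposition}\label{leading}
If $\cV(V)\subseteq\bO$ and $\langle\operatorname{tr},\operatorname{coev}\rangle\ne0$, then $\sum_\lambda a_\lambda\varpi(\lambda)\ne0$.
\end{proposition}

\begin{proof}
Partial traces of the double braiding give, for each $\chi\in\C[X]^W$, an endomorphism $z_\chi$ of the identity functor. It is defined over $\mathbb A$ and over $\C$. On a module generated by a highest weight vector of weight $\mu-\rho$ it acts by $\chi(q^{2\mu})$, where $e^\nu(q^{2\mu})=q^{2(\mu,\nu)}$. Identify $\operatorname{Lie}\mathbb T$ with $X\otimes\C$ by the inner product, and put $t=t_\gamma$. For $\lambda$ as in \eqref{chV} we have $q^{2\ell\lambda}=t\exp(2\ell\varepsilon\lambda)$.

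Let $C$ be the minimal complex of $V$, and set
\[
\Theta(\chi)=\sum_i(-1)^i\operatorname{tr}_q\bigl(z_\chi\mid\widetilde C^i\bigr)\in\varepsilon^n\mathbb A .
\]
Modulo $\varepsilon$, the element $\varepsilon^{-n}\Theta(\chi)$ is the pairing on $C\otimes C^*$ of $\operatorname{tr}$ with $(z_\chi\otimes1)\operatorname{coev}$. Since $\End_U(V)=\C$, the chain map $z_\chi$ is homotopic to the scalar $\chi(t)$. Therefore
\begin{equation}\label{val}
\chi(t)\ne0\quad\Longrightarrow\quad\Theta(\chi)\notin\varepsilon^{n+1}\mathbb A .
\end{equation}
On the other hand, we can compute over the fraction field of $\mathbb A$. The quantum Weyl dimension formula gives
\begin{equation}\label{theta}
\delta(q^{2\rho})\,\Theta(\chi)=\sum_\lambda a_\lambda\,(\delta\chi)\bigl(t\exp(2\ell\varepsilon\lambda)\bigr).
\end{equation}
Here $\delta(q^{2\rho})$ is a unit, because $\ell>h$.

Put $b=|\Phi_\gamma^+|$. Choose a function in $\C[X]$ whose Taylor series at $t$, in the coordinate $x\mapsto t\exp x$, agrees with $\varpi(x)/|W_\gamma|$ through degree $n+b$. Require also that its Taylor series at the other points of $Wt$ vanish through this degree. Its antisymmetrization has the form $\delta\chi$ with $\chi\in\C[X]^W$. As $W_\gamma$ is the stabilizer of $t$,
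\[
(\delta\chi)(t\exp x)=\varpi(x)+(\text{terms of degree}>n+b).
\]
The function $\delta$ vanishes to order exactly $b$ at $t$, so $\chi(t)\ne0$. The right side of \eqref{theta} is congruent to $(2\ell\varepsilon)^b\sum a_\lambda\varpi(\lambda)$ modulo $\varepsilon^{n+1}$. Now apply \eqref{val}.
\end{proof}

\section{Necessary Conditions for Realization}

\subsection{}
We can now describe an arbitrary realizing algebra.

\begin{theorem}\label{structure}
Let $A$ realize $S=\C[\cO]$ or $S=\C[\bO]$. Then $A/\rad A\cong\End_\C(V)$ for a $U$-module $V$ with $\End_U(V)=\C$. For $\gamma$ as in \eqref{chV}, the following hold.
\begin{itemize}
\item[(a)] The class $[S]$ is an integral combination of the $\EE(\lambda,\mu)$ with $\lambda,\mu\in\Lambda_\gamma$.
\item[(b)] $\cO=\cO_\gamma$.
\item[(c)] $\Omega_\gamma=1$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{wedderburn}, $A/\rad A\cong\prod_i\End_\C(V_i)$ for $U$-modules $V_i$. So $\Hom_U(A,\C)$ contains $\bigoplus_i\Hom_U(V_i\otimes V_i^*,\C)\cong\bigoplus_i\End_U(V_i)$. By Proposition~\ref{haar} there is a single module $V$, and $\End_U(V)=\C$.

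Let $\pi\colon A\to V\otimes V^*$ be the projection. Both $A$ and $V$ are $A$-modules, so their support varieties lie in $\bO$. The space $\Psi^0_\cO(A)$ is one-dimensional and spanned by the unit. The functional $\operatorname{tr}\circ\pi$ is nonzero in $\Psi^0_\cO(A^*)$ by Proposition~\ref{haar}. Lemma~\ref{pairing} gives
\[
\langle\operatorname{tr},\operatorname{coev}\rangle=\langle\operatorname{tr}\circ\pi,1_A\rangle\ne0 .
\]
Hence $\sum a_\lambda\varpi(\lambda)\ne0$ by Proposition~\ref{leading}.

Each radical layer of $A$ is an $X$-graded right $\End_\C(V)$-module. So $\ch A=\overline{\ch V}\cdot f$ for some $f\in\Z[X]$, and $f$ is necessarily $W$-invariant. By Proposition~\ref{euler}, $[S]=\Eu(\ch A)$ is an integral combination of sums $\sum_{\omega\in\Omega_\gamma}\EE(\lambda,\omega\mu)$. This proves (a). By (K) and (P1) it also gives $\cO\subseteq\bO_\gamma$.

By Proposition~\ref{euler} and (P1), the multiplicity of $\Eu(\ch(V\otimes V^*))$ along $\cO_\gamma$ is
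\[
\kappa\,|\Omega_\gamma|\Bigl(\sum a_\lambda\varpi(\lambda)\Bigr)^2\ne0 .
\]
This class is supported on $\bO$, so (b) follows.

Finally, the classes $\EE(\lambda,\omega\mu)$ for $\omega\in\Omega_\gamma$ all have the same integer multiplicity along $\cO$. Hence $|\Omega_\gamma|$ divides the multiplicity of $S$, which is $1$.
\end{proof}

\subsection{}\label{necessity}
Suppose that $\C[\cO]$ or $\C[\bO]$ is realizable, and take $\gamma$ as in Theorem~\ref{structure}. We show that $\cO$ satisfies the condition in Theorem~\ref{main}(a).

If $\Phi_\gamma$ is a Levi subsystem, we may conjugate so that $\Phi_\gamma=\Phi_J$. Then $\cO=\cO_J$. By \eqref{levi} and Theorem~\ref{structure}(a), $\deg\Gamma_J$ divides the multiplicity of $S$ along $\cO$. So $\Gamma_J$ is birational.

Otherwise $\Phi_\gamma$ occurs in \eqref{pseudo}. In type $E_6$ the weight $\gamma$ is conjugate under the affine Weyl group to the vertex of the fundamental alcove with mark $3$. This vertex is fixed by all symmetries of the alcove, so $|\Omega_\gamma|=3$, contrary to Theorem~\ref{structure}(c). The orbit $E_8(b_6)$ is even, so its Jacobson--Morozov resolution is a birational $\Gamma_J$. The other eight entries of \eqref{pseudo} form the table in Theorem~\ref{main}(a).

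Parts (a) and (b) of Theorem~\ref{main} therefore follow from \eqref{LN}, once these eight orbits are realized in Section 6.

\subsection{}
We turn to orbit closures.

\begin{proof}[Proof of Theorem~\ref{main}(c)]
The conditions are sufficient by \eqref{LN}. Conversely, let $A$ realize $S=\C[\bO]$. No entry of \eqref{pseudo} occurs in these types. So by \S\ref{necessity} we have $\Phi_\gamma=\Phi_J$ and $\cO=\cO_J$, with $\Gamma_J$ birational. It remains to prove that $\bO$ is normal.

This is known in type $A$, for very even orbits \cite{So2}, and for the Richardson orbits of $G_2$, which are the zero, subregular and regular orbits. In the other cases suppose that $\bO$ is not normal. By \cite{KP} there is an orbit $\cO'$ of codimension $2$ in $\bO$, at which the slice consists of two normal surfaces meeting transversally in one point. Let $\nu$ be the normalization map. Then $\nu^{-1}(\cO')\to\cO'$ is a double cover, and $Q=\C[\cO]/S$ has multiplicity $1$ along $\cO'$.

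Suppose first that this cover is connected. The modules on the right of \eqref{levi} are finitely generated over $\C[G\times_{P_J}\mathfrak u_J]=\C[\cO]$. By Theorem~\ref{structure}(a) and (K), the class of $Q$ is $\nu_*y$ for some $y\in K^G(\operatorname{Spec}\C[\cO])$. The class $y$ restricts to zero on $\cO$. By the localization sequence it is a combination of modules supported on the complement of $\cO$. The direct image of any such module has even multiplicity along $\cO'$. This is a contradiction.

Suppose next that the cover is disconnected. Taking the difference of the restrictions to the two sheets gives a graded equivariant map $Q\to\C[\cO']$, which is an isomorphism over $\cO'$. It induces an injection
\[
\Ext_R^{c+2}(\C[\cO'],R)\hookrightarrow\Ext_R^{c+2}(Q,R)\cong\Ext_R^{c+1}(S,R).
\]
So $(E_2^{c+1,-c-2})^G\ne0$ in the spectral sequence of Proposition~\ref{duality} for $A$. No differential enters this term, by \eqref{ext}. The differentials leaving it land in subquotients of $(E_2^{s,-s})^G$ with $s>c$, and these vanish by Lemma~\ref{weights}. Thus $\Ext_u^{-1}(A,\C)\ne0$, which is absurd.
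\end{proof}

\section{Realization of Non-Richardson Orbits}

\subsection{}
The following criterion reduces realization to an identity of $G$-characters.

\begin{proposition}\label{criterion}
Assume that $\ell$ is prime to $|X/\Z\Phi|$. Let $\gamma\in\frac1\ell X$ be regular, and suppose that
\begin{itemize}
\item[(i)] $\EE(\gamma,\gamma)=[\C[\cO]]$;
\item[(ii)] $|\gamma|\le|\lambda|$ for every regular $\lambda\in\gamma+\Z\Phi$.
\end{itemize}
Let $\gamma^+$ be the dominant conjugate of $\gamma$, and let $V=H^0(\ell\gamma^+-\rho)$. Then $\End_\C(V)$ realizes $\C[\cO]$.
\end{proposition}

\begin{proof}
By (ii) and linkage, $V$ is simple and hence tilting. So $V\otimes V^*$ is tilting. Its weights lie in $\Z\Phi$. By the assumption on $\ell$, every indecomposable summand with nonzero cohomology lies in the principal block. The same assumption gives $\Omega_\gamma=1$. So Proposition~\ref{euler} and (i) give
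\[
\Eu(\ch(V\otimes V^*))=[\C[\cO]]=\Eu(\ch T_\cO).
\]
The Euler classes of the modules in (T1) are linearly independent, by (K). Hence $V\otimes V^*=T_\cO\oplus T'$ with $\HH(T')=0$.

We obtain an isomorphism $\HH(\End_\C V)\cong\C[\cO]$ of equivariant $R$-modules, and we scale it to preserve $1$. Both products are $R$-bilinear. Also $\C[\cO]$ is torsion-free over $\C[\bO]$ and is generated by $1$ at the generic point. So the products agree, and so do the gradings.
\end{proof}

The assumption on $\ell$ always holds in types $F_4$, $E_7$ and $E_8$.

\subsection{Rigid orbits}\label{rigid}
Consider the following data.
\[
\begin{array}{c|c|c}
\Phi&\cO&\gamma\\ \hline
F_4&\widetilde A_2+A_1&\rho/3\\
E_6,\ E_7&2A_2+A_1&\rho/3\\
E_8&2A_2+A_1&(\rho+2\omega_8)/3\\
E_8&2A_2+2A_1&\rho/3\\
E_8&A_4+A_3&\rho/5
\end{array}
\]
In each case $\C[\cO]$ has a filtered quantization $\mathcal A$, and the kernel of $\mathcal U(\g)\to\mathcal A$ is the maximal ideal $\mathfrak m(\gamma)$. See \cite{LMM} and the tables of rigid orbits in \cite{Pr,MM}. The cokernel is a Harish-Chandra bimodule over the simple algebra $\mathcal U(\g)/\mathfrak m(\gamma)$ with strictly smaller support, so it is zero. Condition (i) now follows from (P2). The entry for $E_6$ is used only in \S\ref{induced}.

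For $\gamma=\rho/3$ and $\gamma=\rho/5$, condition (ii) holds because $\rho$ is a shortest regular element of $X$.

For $\gamma=(\rho+2\omega_8)/3$ the system $\Phi_\gamma$ has type $E_6+A_2$. Its half sum of positive roots $\rho_\gamma$ lies in $\Z\Phi$, and $|\rho_\gamma|^2=80$. A regular element of $\gamma+\Z\Phi$ is therefore conjugate to $\rho_\gamma+\nu$, where $\nu$ is a nonzero dominant weight of $\Phi_\gamma$. The least possible squared length is $80+\frac83$, attained at the fundamental weights of $A_2$. This equals $|\gamma|^2=\frac{744}9$, so (ii) holds.

\subsection{Induced orbits}\label{induced}
Let $3\mid\ell$. Each of the last three orbits is induced from the orbit $\cO_L=2A_2+A_1$ of a standard Levi subgroup $L$ \cite{GE}.
\[
\begin{array}{c|c|c|c}
\Phi&\cO&L&\xi\\ \hline
E_7&A_5+A_1&E_6&\omega_7\\
E_8&E_6(a_3)+A_1&E_7&\omega_8/2\\
E_8&E_6+A_1&E_6&\omega_7+\omega_8
\end{array}
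\]
These inductions are birational. In the first and third cases the centralizer in the adjoint group is connected; for the second case see \cite{Fu}. Consequently $\C[\cO]\cong\ind_L^G\C[\cO_L]$ as $G$-modules \cite{Mc,LMM}.

Let $\rho_L$ be the half sum of the positive roots of $L$, and put
\[
\gamma=\rho_L/3+\xi/\ell .
\]
Then $\ell\gamma\in X$. This is clear when $L$ has type $E_6$. In the second case it holds because $\rho_L=\rho-\frac{29}2\omega_8$ and $\ell/3$ is odd.

We have $\ell\ge21$ in type $E_7$ and $\ell\ge33$ in type $E_8$. For a root $\alpha\notin\Phi_L$ it follows that $0<|2(\xi,\alpha)|<\ell/3$. Also $2\ell(\gamma,\alpha)\equiv2(\xi,\alpha)$ modulo $\ell/3$. Thus $\Phi_\gamma\subseteq\Phi_L$, and $\gamma$ is regular. Condition (i) now follows by inducing from $L$ to $G$ the identity of \S\ref{rigid} for $\cO_L$ and $\rho_L/3$.

For (ii), let $\lambda=\gamma+\beta$ be regular, with $\beta\in\Z\Phi$. The projection of $3\lambda$ to the span of $\Phi_L$ is a regular weight of $\Phi_L$. So it is at least as long as $\rho_L$. The orthogonal component of $\lambda$ is $\xi/\ell+\beta^\perp$. The least nonzero value of $|\beta^\perp|^2$ is $\frac23$, $\frac12$, $\frac23$ in the three cases, whereas $|2\xi/\ell|^2\le\frac{56}{441}<\frac12$. Hence $|\xi/\ell+\beta^\perp|\ge|\xi/\ell|$, and (ii) holds.

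Proposition~\ref{criterion} therefore applies to all eight orbits. This completes the proof of Theorem~\ref{main}.

\section{Arbitrary Coefficients and Frobenius Kernels}

\subsection{}
Proposition~\ref{duality} does not require the coefficients to be finite-dimensional. This is the source of Theorem~\ref{G2}.

\begin{proof}[Proof of Theorem~\ref{G2}]
Here $S=\C[\bO]$ and $c=4$. The highest weight vectors in $\C[\cO]$ form a polynomial ring on two generators, of degree $2$ and of weights $\omega_1$ and $\omega_2$ \cite{LS,Cos}. The highest weights of $S$ form the monoid generated by $2\omega_1$, $3\omega_1$ and $\omega_2$ \cite[Theorem 5.6]{Cos}. So $Q=\bigoplus_{r\ge0}L(\omega_1+r\omega_2)$, where the $r$th summand has degree $2r+2$ and $\g^*$ acts by Cartan products.

Thus $Q$ is the module of sections $\bigoplus_r\operatorname{H}^0(G/P,\mathcal F(r))$. Here $G/P\subset\mathbb P(\g)$ is the closed orbit, of dimension $5$, and $\mathcal F$ is the irreducible bundle of highest weight $\omega_1$. By Bott's theorem, $\mathcal F(r)$ has cohomology only in degree $0$ for $r\ge0$, and none for $-3\le r\le-1$. For $r\le-4$ it has nonzero cohomology exactly in degree $5$.

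So $Q$ is Cohen--Macaulay of dimension $6$, and its top local cohomology is nonzero in degree $-6$. The canonical module of $R$ is generated in degree $12$. By local duality and \eqref{ext},
\begin{equation}\label{g2ext}
\Ext_R^s(S,R)=0\text{ for }s\ne4,5,\qquad\Ext^5_R(S,R)_{-6}\ne0 .
\end{equation}
If a $u$-module $M$ had $\HH(M)\cong S$ as graded $R$-modules, the spectral sequence of Proposition~\ref{duality} would collapse and give $\Ext_u^{-1}(M,\C)\ne0$. So there is no such module.

Now suppose $\HH(A)\cong S$ as graded $G$-algebras. As in \S\ref{notation}, we can make the isomorphism $R$-linear unless $R_2\to\HH(A)$ is zero. In that case each $x_i\otimes1_A$ is zero in the derived category, since it is multiplication by the image of $x_i$. Then $A$ is a summand of $K_d\otimes A$, with $K_d$ as in the proof of Proposition~\ref{duality}. This is a bounded complex of injective modules. So $\HH(A)$ is bounded, a contradiction.

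Finally consider the restricted enveloping algebra in characteristic $p>h$. It is symmetric, its cohomology ring is the Gorenstein ring of functions on the nilpotent cone, and finite generation holds. So the non-equivariant form of Proposition~\ref{duality} holds with the same proof, as does the preceding paragraph. The rings $R$ and $S$ spread out over a localization of $\Z$. For large $p$ they reduce to the corresponding rings in characteristic $p$, and \eqref{g2ext} persists by generic freeness. The same contradiction follows.
\end{proof}

\section{Appendix: Quantum Group Actions on Finite-Dimensional Algebras}

\subsection{}
For a simply connected algebraic group, the following result comes from connectedness and the lifting of projective representations. For $U$ we use the divided powers and induction instead. The first step is the usual argument for higher derivations.

\begin{proposition}\label{wedderburn}
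Let $A$ be a finite-dimensional $U$-algebra. Then $\rad A$ is a $U$-submodule, and $A/\rad A\cong\prod_i\End_\C(V_i)$ as $U$-algebras, for some $U$-modules $V_i$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a matrix algebra.} The torus $\mathbb T$ acts on $A$ by automorphisms, so $N=\rad A$ is $X$-graded. Let $D^{(n)}$ denote $E_\alpha^{(n)}$ or $F_\alpha^{(n)}$, for a fixed $\alpha\in\Delta$. For weight vectors $x,y$,
\[
D^{(n)}(xy)=\sum_{i+j=n}c_{ij}\,D^{(i)}(x)\,D^{(j)}(y),
\]
where the $c_{ij}$ are powers of $\zeta$ depending on the weights.

Suppose $D^{(i)}N\subseteq N$ for all $i<n$. Then $N+D^{(n)}N$ is an ideal. If $N^r=0$, apply $D^{(nr)}$ to a product of $r$ weight vectors $x_j\in N$. This gives $D^{(n)}(x_1)\cdots D^{(n)}(x_r)\in N$. So the ideal is nilpotent, and it equals $N$. By induction $N$ is a submodule.

A central idempotent $p$ of $A/N$ has weight zero, since $\mathbb T$ is connected. If $n>0$ and $D^{(i)}p=0$ for $0<i<n$, then $D^{(n)}p=2p\,D^{(n)}p$. This forces $D^{(n)}p=0$. So $p$ is invariant, and we may assume that $A$ is a matrix algebra.

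\emph{Step 2: the Borel subalgebra.} The action of $\mathbb T$ lifts to the simple $A$-module. Hence $A$ contains a weight vector $a$ of rank one whose weight has the least possible height. All $F_\alpha^{(n)}$ with $n>0$ kill $a$. So the minimal left ideal $V=Aa$ is stable under the negative Borel subalgebra $U_\zeta(\mathfrak b)$. Put $f=\ch V$.

Every finite-dimensional $X$-graded $A$-module is a sum of shifts of $V$. Its character is therefore $f$ times an element of $\mathbb N[X]$. By the tensor identity, this applies to all derived inductions of $V$ from $U_\zeta(\mathfrak b)$ to parabolic subalgebras.

\emph{Step 3: the character.} Induction to the minimal parabolic subalgebra for $\alpha\in\Delta$ has Euler character
\[
\frac{f-e^{-\alpha}s_\alpha(f)}{1-e^{-\alpha}},
\]
where $s_\alpha$ is now the simple reflection. This is divisible by $f$. So $f$ divides $s_\alpha(f)$, and by symmetry $s_\alpha(f)=e^\beta f$ for some $\beta\in X$. The quotient $(1-e^{\beta-\alpha})/(1-e^{-\alpha})$ lies in $\Z[X]$, so $\beta\in\Z\alpha$.

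The average $\nu_0$ of the weights of $V$ satisfies $s_\alpha\nu_0=\nu_0+\beta$. Since this holds for every $\alpha$, we get $\nu_0\in X$. Replace $V$ by $V\otimes\C_{-\nu_0}$. Then every $\beta$ is zero, and $f$ is $W$-invariant.

\emph{Step 4: induction.} Let $V'=\ind_{U_\zeta(\mathfrak b)}^UV$, and write $\ch V'=fg$ with $g\in\mathbb N[X]$. The weights of $V'$ lie in the convex hull of the weights of $V$, because this hull is $W$-stable. Hence $g$ is a constant.

Choose a weight $\mu$ of $V$ with $|\mu+\rho|$ maximal. Every such weight is dominant. Consider the modules $H^i(\nu)$, for $i\geq0$ and $\nu$ a weight of $V$. By strong linkage and Kempf vanishing, none has a composition factor of highest weight above $\mu$, and $L(\mu)$ occurs only in $H^0(\mu)$. It follows that $\dim V'_\mu=\dim V_\mu$, so $g=1$.

Thus $V'$ is a simple $A$-module with a compatible action of $U$. The action map $A\to V'\otimes V'^*$ is the required isomorphism.
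\end{proof}

\end{document}
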